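\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{float}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}_{\cap}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\Ov}{\mathsf{Ov}}
\newcommand{\Sl}{\mathsf{Sl}}
\newcommand{\Dev}{\mathsf{Dev}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\Qb}{\bar Q}
\newcommand{\Qx}{\bar Q_{\mathrm{ex}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
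\newcommand{\bv}{\mathbf{v}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Prophet Inequalities for Matchoids\\ with the Optimal Second-Order Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a combinatorial prophet inequality, independent random values are revealed one at a time, and an online algorithm selects a feasible subset of them. For $k$-matchoid constraints, which include intersections of $k$ matroids, MacRury, Nuti and Vondr\'ak obtained the competitive ratios $\frac1{k+1}$ in adversarial order and $\frac{1-e^{-k}}{k}$ in random order. Their benchmark is the ex-ante relaxation over the local matroid polytopes.

We improve these ratios to $\frac{1}{k+O(k^{-1/6})}$ and $\frac{1}{k-1+O(k^{-1/6})}$, respectively. When $k-1$ is a prime power, no algorithm can exceed $\frac1k$ and $\frac1{k-1}$ against this benchmark, so both denominators are then optimal up to an additive $o(1)$. In adversarial order we also beat $\frac1{k+1}$ for every $k\ge2$. The same guarantees hold for online contention resolution schemes. Our algorithms sample a hard-core distribution online, and we do not claim that they run in polynomial time.
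\end{abstract}

\section{Introduction}

In a prophet inequality problem, the elements of a ground set $N$ carry independent nonnegative values with known distributions. An algorithm sees the values one by one and must accept or reject each element on the spot, while keeping the accepted set feasible. The order is fixed by an adversary or, in the \emph{prophet secretary} problem, is uniformly random. The algorithm is $\alpha$-\emph{ex-ante competitive} if it earns an $\alpha$ fraction of a fractional relaxation of the offline optimum. Lee and Singla \cite{LS} showed that such guarantees are equivalent to $\alpha$-\emph{selectable} online contention resolution schemes (OCRSs) \cite{FSZ} or their random-order analogues (RCRSs). These schemes receive each element $i$ independently with probability $x_i$, and must select it with probability at least $\alpha x_i$.

For intersections of $k$ matroids, Kleinberg and Weinberg \cite{KW} obtained the ratio $\frac1{4k-2}$ against the offline optimum. Feldman, Svensson and Zenklusen \cite{FSZ} gave a $\frac{1}{(e+o(1))k}$-selectable OCRS, and Adamczyk and W{\l}odarczyk \cite{AW} gave a $\frac1{k+1}$-selectable RCRS. MacRury, Nuti and Vondr\'ak \cite{MNV}, building on work of Kalantarzadeh and Pashkovich \cite{KP}, improved these guarantees to $\frac1{k+1}$ and $\frac{1-e^{-k}}k$. Their results hold for all $k$-matchoids, relative to the intersection $\Pc$ of the local matroid polytopes. They note that $\frac1{k+1}$ is optimal for prime powers $k$ in a batched model with dependent activations, and they ask whether $\frac{1-e^{-k}}k$ is optimal.

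With independent values, Ma, MacRury and Zhang \cite{MMZ} showed that both bounds can be strictly beaten for hypergraph matchings; see also \cite{MMG} for graphs. To our knowledge, neither bound had been beaten for general matroids. Projective planes exclude ratios above $\frac1k$ and $\frac1{k-1}$, which leaves a gap of about one in each denominator. We close both gaps as $k\to\infty$.

\subsection{Our Results}

As in \cite{MNV}, all guarantees are relative to $\Pc$. They therefore also hold against the exact ex-ante relaxation and against the prophet.

\begin{theorem}\label{thm:adv}
There are absolute constants $c,C>0$ with the following property. For every $k\ge2$, there is a prophet inequality algorithm for $k$-matchoids with ex-ante competitive ratio
\[
\alpha_k=\frac{1}{k+\min\{1-c,\;Ck^{-1/6}\}}.
\]
The algorithm does not need to know the arrival order in advance.
\end{theorem}

In particular, $\frac13$ is not the optimal ratio for the intersection of two matroids.

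\begin{theorem}\label{thm:ran}
There is an absolute constant $C$ such that, for every $k\ge 2$, there is a prophet secretary algorithm for $k$-matchoids with ex-ante competitive ratio
\[
\alpha'_k=\frac{1}{k-1+Ck^{-1/6}}.
\]
\end{theorem}

Thus $\frac{1-e^{-k}}k$ is not optimal for large $k$, which answers the question of \cite{MNV} in that range. The reduction of \cite{LS}, recalled in Appendix~\ref{app:red}, gives the following.

\begin{corollary}\label{cor:crs}
Every $k$-matchoid and every $\bx\in\Pc$ admit an $\alpha_k$-selectable OCRS and an $\alpha_k'$-selectable RCRS.
\end{corollary}

If $k-1$ is a prime power, then ratios above $\frac1k$ in adversarial order and $\frac1{k-1}$ in random order are impossible, already for $k$ partition matroids (Appendix~\ref{app:tight}). Along these $k$, the optimal ratios relative to $\Pc$ are therefore
\[
\frac1{k+o(1)}\qquad\text{and}\qquad\frac1{k-1+o(1)}.
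\]
As far as we know, this is new even for hypergraph matchings.

The results have three limitations. First, the algorithms of \cite{MNV} are efficient, whereas ours use a fixed point and exact partition functions. Second, the constants are poor: $c$ is tiny, and the asymptotic bounds take effect only for very large $k$. Third, optimality refers to $\Pc$. Against the prophet itself, the best impossibility result we know is $O(\frac{\log k}{k})$ \cite{FPT}.

\subsection{Our Techniques}

\paragraph{Our approach for prophet inequality.}
We start from the coordinated prices of \cite{MNV}. Their analysis is a union bound: an element is blocked if one of its $k$ matroids blocks it, and prices pay for each matroid separately. As in \cite{MMZ}, our gain comes from elements that are blocked more than once. To control this overlap, we replace greedy selection by a hard-core distribution. The use of such distributions for online contention resolution is due to Aminian, Niazadeh and Nuti \cite{ANN}.

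The saving of one unit in the denominator has an offline counterpart. The integrality gap is at most $k-1+\frac1k$ for hypergraph matchings \cite{Fur,FKS}, and Cong and Zhao \cite{CZ} extended this bound to matchoids. Their proof uses the sparsity of an extreme point. We cannot move to an extreme point, because the activation probabilities are given, and we use a second-moment inequality instead. The other new ingredients are a modified price equilibrium and a method for attributing a blocked element to a single selected element in a general matroid.

\paragraph{Our approach for prophet secretary.}
We sample a hard-core distribution during the first half of the time horizon, and a second one on top of it during the second half. The second sample collects almost all the weight that the first leaves unblocked. This saves one more unit.

\section{Preliminaries}

\subsection{Basic Notation}
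We write $S+i$ and $S-i$ for adding and removing an element, $z(S)=\sum_{i\in S}z_i$, and $z^+=\max\{z,0\}$. Constants hidden by $O(\cdot)$ are absolute.

\subsection{Matroids and Matchoids}
A $k$-matchoid on $N$ is a family of matroids $\cM_h$ on sets $N_h\subseteq N$, for $h\in H$, such that each set $H(i)=\{h:i\in N_h\}$ has size at most $k$. A set $S$ is feasible if every $S\cap N_h$ is independent in $\cM_h$. By adding free matroids on singletons, we assume $|H(i)|=k$ for all $i$. Let $P(\cM)$ be the independent-set polytope of $\cM$, and let $\Pc$ consist of the vectors whose restriction to each $N_h$ lies in $P(\cM_h)$.

For a matroid $\cM$, let $\Gamma_\cM(\bt)=\frac12\max_B\sum_{i\in B}t_i^2$, where $B$ ranges over the bases. We use the following part of \cite[Lemma~4.1]{MNV}.

\begin{lemma}[MacRury--Nuti--Vondr\'ak]\label{lem:mnv}
Let $\cM$ be a matroid on $E$, let $\bt\ge0$, and let $\bw\in\partial\Gamma_\cM(\bt)$. Let $U_1,U_2,\ldots$ be the level sets of $\bt$, with values $p_1>p_2>\cdots$. Put $\mathcal N_j=(\cM/(U_1\cup\dots\cup U_{j-1}))|_{U_j}$ and $\widehat\cM=\bigoplus_j\mathcal N_j$. Then independent sets of $\widehat\cM$ are independent in $\cM$, and
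\[
w(A)\le p_j\,r_{\mathcal N_j}(A)\quad(A\subseteq U_j),
\qquad
\bt\cdot\bx\le w(E)\quad(\bx\in P(\cM)).
\]
\end{lemma}

Summing the first inequality over $j$ gives $w(\cl_{\widehat\cM}(J))\le t(J)$ for every $J\subseteq E$.

\subsection{The Ex-Ante Benchmark}
Let $G_i(q)$ be the expected contribution of the top $q$ quantile of the value of $i$. The benchmark is $\max_{\bx\in\Pc}\sum_iG_i(x_i)$. By Appendix~\ref{app:red}, it suffices to treat \emph{weighted Bernoulli instances}. Here $\bx\in\Pc$, and each $i$ is independently \emph{active} with probability $x_i$. It has value $v_i$ if active and $0$ otherwise, and the benchmark is $\EA=\bv\cdot\bx$. We may assume that all $x_i$ and $v_i$ are positive. Then no $\cM_h$ has a loop.

\section{Prophet Inequality: Outlining Our Approach}

This section is informal. Consider first hypergraph matchings, where each local matroid is a vertex, and let $k$ be large. A price equilibrium with a small parameter $\lambda$ gives each edge a rate $\rho_i\le x_i$ and a weight $u_i$. We normalize so that $u(N)=1$, and then $\EA\le(1+\lambda)k$. The algorithm outputs a matching $S$ with probability roughly proportional to $\prod_{i\in S}\rho_i$.

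\paragraph{Lower-bounding the algorithm.}
Let $Q$ be the expected weight of the edges that $S$ leaves free, and let $\Ov$ be the expected weight lost by the union bound. We show that the reward is at least about
\[
1+\lambda-Q+\Ov+\lambda\,\Dev,
\]
where $\Dev$ measures how far the total rate of free edges at a vertex is from $1$. Since $\lambda\gg1/k$, we are done unless $\Dev$ is small. In that case a typical free edge has free neighbors of total rate about $k$, and $Q\approx1/k$. It remains to prove $\Ov\gtrsim1/k$.

\paragraph{Lower-bounding the overlap.}
If many pairs of these neighbors are disjoint, then they are often selected together, and $\Ov$ is large. Otherwise the neighbors form an almost intersecting family of total rate $k$. A second-moment computation then forces many pairs of its members to meet in several vertices. Selecting one edge of such a pair blocks the other several times, and this gives the required $1/k$.

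\paragraph{General matroids.}
The role of vertices is played by the parallel classes of the matroids contracted by $S$. Two problems arise: a class can weigh more than its price, and an element can be blocked by a long circuit. We call a selected element a \emph{key} if its class is overweight. Up to an error controlled by the keys, the circuit that blocks an element consists of keys and exactly one other selected element. Lowering all rates by a factor $1-\eps$ makes that error affordable.

\section{Prophet Inequality: Detailed Proofs}

The construction has four parameters: $\lambda\in(0,\frac12]$, $\beta\ge1$, $\eta\in[\frac12,1]$ and $\gamma\in(0,\frac12]$. We choose them in Sections~\ref{sec:large} and~\ref{sec:small}.

\begin{proposition}[Equilibrium with rates]\label{prop:eq}
There are vectors $0\le\brho\le\bx$ and $\bt_h\in\R^{N_h}_{\ge0}$ such that, with
\begin{equation}\label{eq:weights}
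\tau_i=\sum_{h\in H(i)}t_{h,i},\qquad
u_i=\frac{\rho_i\,(v_i-(1-\lambda)\tau_i)}{\beta},\qquad
w_{h,i}=u_i+\lambda\rho_it_{h,i},
\end{equation}
the following hold: $\rho_i=x_i$ if $\tau_i<v_i$; $\rho_i=0$ if $\tau_i>v_i$; and $\bw_h\in\partial\Gamma_{\cM_h}(\bt_h)$ for every $h$.
\end{proposition}

\begin{proof}
Consider the box $0\le\brho\le\bx$, $0\le t_{h,i}\le4\EA$, and on it the continuous functions
\[
\tilde w_{h,i}=\rho_i\left(\frac{v_i-(1-\lambda)\min\{\tau_i,v_i\}}{\beta}+\lambda\min\{t_{h,i},v_i\}\right)\in[0,2x_iv_i].
\]
Map a point of the box to the set of all points $(\brho',(\bt'_h))$ of the box in which $\brho'$ maximizes $\brho'\cdot(\bv-\btau)$ and each $\bt_h'$ minimizes $\Gamma_{\cM_h}(\bt'_h)-\tilde\bw_h\cdot\bt'_h$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem, it has a fixed point.

At a fixed point, the conditions on $\brho$ hold, and they imply $\tilde\bw_h=\bw_h$. Since $\cM_h$ is loopless, $\Gamma_{\cM_h}(\bt)\ge\frac12\|\bt\|_\infty^2$. Hence $\Gamma_{\cM_h}(\bt)-\bw_h\cdot\bt$ has a minimizer over $\R^{N_h}$, which we may take nonnegative by passing to absolute values. The minimum is at most $0$, so this minimizer satisfies $\frac12\|\bt\|_\infty^2\le2\EA\|\bt\|_\infty$ and lies in the box. Thus $\bt_h$ is also a global minimizer, which means that $\bw_h\in\partial\Gamma_{\cM_h}(\bt_h)$.
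\end{proof}

By Lemma~\ref{lem:mnv}, $\btau\cdot\bx\le\sum_hw_h(N_h)=k\,u(N)+\lambda\,\brho\cdot\btau$. Therefore
\[
\EA\le\btau\cdot\bx+\brho\cdot(\bv-\btau)\le(k+\beta)\,u(N).
\]
We rescale values and prices so that $u(N)=1$. Let $\widehat\cM_h$ be the matroid that Lemma~\ref{lem:mnv} associates with $\bt_h$. From now on we discard all elements with $\rho_i=0$. Write $\cl_h(J)$ for the closure of $J\cap N_h$ in $\widehat\cM_h$, and $t_h(J)$ for $t_h(J\cap N_h)$. We have
\begin{align}
\EA&\le k+\beta,\label{eq:budget}\\
w_h(\cl_h(J))&\le t_h(J)\qquad(J\subseteq N),\label{eq:closure}\\
\lambda\rho_i\tau_i&\le\beta u_i\qquad(i\in N).\label{eq:base}
\end{align}
All remaining elements have $u_i>0$. By \eqref{eq:closure}, they have positive prices and are not loops.

\subsection{The algorithm}

Call a set \emph{admissible} if its intersection with each $N_h$ is independent in $\widehat\cM_h$. Admissible sets are feasible. Let $\mu$ be the distribution on admissible sets with $\mu(S)\propto\prod_{i\in S}\eta\rho_i$.

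\begin{algorithm}[H]
\caption{Hard-core prophet inequality algorithm}\label{alg:adv}
\begin{algorithmic}[1]
\State $I\gets\varnothing$ and $B\gets\varnothing$
\For{each arriving element $i$}
\State $p\gets\bP_{S\sim\mu}[\,i\in S\mid S\cap B=I\,]$
\State If $i$ is active, add it to $I$ with probability $p/x_i$
\State $B\gets B+i$
\EndFor
\State \Return $I$
\end{algorithmic}
\end{algorithm}

Since $\mu(S)=\eta\rho_i\,\mu(S-i)$ for admissible $S\ni i$, we always have $p\le\eta\rho_i\le x_i$. So the algorithm is well defined, and its output has law $\mu$ in every arrival order. In all expectations below, the sets $S$ and $T$ have law $\mu$.

Say that $i$ is \emph{blocked in $h$} at $S$ if $i\in\cl_h(S)$, and let $n_i(S)$ be the number of such $h$. Call $i$ \emph{free} if $n_i(S)=0$, that is, if $i\notin S$ and $S+i$ is admissible. For every function $\varphi$,
\begin{equation}\label{eq:flow}
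\E\sum_{f\in T}\varphi(T-f,f)=\eta\,\E\sum_{f\text{ free at }S}\rho_f\,\varphi(S,f).
\end{equation}
The \emph{slack} $\sigma_h(S)=t_h(S)-w_h(\cl_h(S))$ is nonnegative by \eqref{eq:closure}. Define
\begin{align*}
V&=\E\,v(S),& R&=\E\,\tau(S),& Q&=\E\sum_{i\text{ free}}u_i,\\
\Ov&=\E\sum_iu_i(n_i(S)-1)^+,& \Sl&=\E\sum_h\sigma_h(S),& Y&=\E\sum_h\sum_{i\in\cl_h(S)}\rho_it_{h,i}.
\end{align*}

\begin{lemma}[Accounting]\label{lem:acc}
$V=(1-\lambda)R+\eta\beta Q$ and $R=1-Q+\Ov+\lambda Y+\Sl$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:flow} and $\rho_iv_i=(1-\lambda)\rho_i\tau_i+\beta u_i$. The definitions of $\sigma_h$ and $\bw_h$ give $R=\E\sum_iu_in_i(S)+\lambda Y+\Sl$. Finally, $\E\sum_iu_in_i(S)=1-Q+\Ov$.
\end{proof}

\subsection{Classes, keys and cells}

Let $S$ be admissible. For $i\in N_h\setminus\cl_h(S)$, the \emph{$h$-class} of $i$ at $S$ is
\[
D_h(S,i)=\cl_h(S+i)\setminus\cl_h(S).
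\]
These are the parallel classes of $\widehat\cM_h/(S\cap N_h)$, so they partition $N_h\setminus\cl_h(S)$. Classes of different matroids are regarded as distinct. Classes grow with $S$: if $S\subseteq S'$ and $i\notin\cl_h(S')$, then $D_h(S,i)\subseteq D_h(S',i)$.

An $h$-class $D$ lies in one level set of $\bt_h$. Write $t_D$ for the common price of its elements, $w(D)$ for $w_h(D)$, and $s(D)=w(D)/t_D$ for its \emph{size}. The class is \emph{large} if $s(D)>1+\gamma$. At a given set $S$, an element $i$ is
\begin{itemize}
\item \emph{exposed} if it lies in a large class;
\item \emph{regular} if $n_i(S)=0$ and it is not exposed;
\item \emph{clean} if $n_i(S)=1$ and it is not exposed.
\end{itemize}
For admissible $T$ and $i\in\cl_h(T)$, let $C_h(T,i)$ be the unique minimal subset of $T\cap N_h$ that spans $i$. The \emph{class of} a selected element $f\in T\cap N_h$ means
\[
D_h(T-f,f)=\{i\in\cl_h(T):f\in C_h(T,i)\}.
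\]

\begin{lemma}[Slack]\label{lem:slack}
Let $T$ be admissible.
\begin{enumerate}
\item[(a)] For distinct $h$-classes $D_1,\ldots,D_m$ at $T$, we have $\sum_j(w(D_j)-t_{D_j})\le\sigma_h(T)$.
\item[(b)] For $B\subseteq T\cap N_h$, we have $w_h\bigl(\bigcup_{f\in B}D_h(T-f,f)\bigr)\ge t_h(B)-\sigma_h(T)$.
\end{enumerate}
Moreover, the exposed elements have expected $u$-weight at most $2\,\Sl/\gamma$.
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:closure} to $T$ together with one element of each $D_j$. The union in (b) is $\cl_h(T)\setminus\cl_h(T\setminus B)$, so (b) follows from \eqref{eq:closure} for $T\setminus B$. The last claim follows from (a), since a large class has $w(D)-t_D\ge\frac\gamma2u(D)$.
\end{proof}

An element $f\in T\cap N_h$ is an \emph{$h$-key} of $T$ if its class is large. The set $K_h(T)$ of $h$-keys grows with $T$. If $D_h(S,i)$ is not large, we define the \emph{$h$-cell} of $i$ at $S$ by
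\[
\Pi_h(S,i)=D_h(K_h(S),i)\subseteq D_h(S,i).
\]
Each class that is not large is partitioned into cells. A cell $\Pi$ inherits the price $t_\Pi$ of its class, and $u(\Pi)\le(1+\gamma)t_\Pi$.

We say that $f\in T$ \emph{owns} $i$ in $h$ at $T$ if $i$ and $f$ share an $h$-cell at $T-f$. Equivalently,
\[
f\notin K_h(T)\qquad\text{and}\qquad f\in C_h(T,i)\subseteq K_h(T-f)+f.
\]
In this case $f$ is the only element of $C_h(T,i)$ outside $K_h(T)$. Hence \emph{an element has at most one owner in each matroid}.

For $i$ regular at $S$, let $\ell_{h,i}$ be the total $\rho$-weight of the free elements of $\Pi_h(S,i)$. Let $F_i$ be the set of free elements $f$ such that $f$ shares a cell with $i$ and $i$ is clean at $S+f$. Each $f\in F_i$ shares exactly one class with $i$, and $\rho(F_i)\le\sum_h\ell_{h,i}$. We abbreviate
\[
\avg{\varphi}=\eta\,\E\sum_{i\text{ regular at }S}u_i\,\varphi(S,i),
\qquad
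\Phi=\avg{\rho(F_i)}.
\]
Call a key \emph{minor} if its class has size at most $2+2\gamma$, and \emph{major} otherwise. Put
\[
\kappa=\E\sum_h\Bigl[t_h(\text{major $h$-keys of }T)+u(\text{union of the classes of the minor $h$-keys of }T)\Bigr].
\]

\begin{lemma}[Ownership]\label{lem:own}
$\Phi\ge1-Q-\Ov-3\,\Sl/\gamma-\gamma R-\kappa$.
\end{lemma}

\begin{proof}
If $i$ is clean at $T$ and is owned by $f$, then $i$ is regular at $T-f$, because classes grow. By \eqref{eq:flow}, $\Phi$ is therefore the expected weight of the clean elements that have an owner. The clean elements have expected weight at least $1-Q-\Ov-2\,\Sl/\gamma$. So it suffices to bound by $\kappa+\gamma R+\Sl$ the expected weight, summed over $h$, of the elements that are blocked in $h$ but have no owner in $h$.

Let $i$ be such an element at $T$, and let $C=C_h(T,i)$. If $C$ contains a minor key, then $i$ lies in the class of that key. If $C$ consists of major keys, then $i$ lies in the closure of the major keys. By \eqref{eq:closure}, these two cases contribute at most $\kappa$.

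Otherwise $C$ contains a non-key $f$ and no minor key. Since $f$ does not own $i$, there is $g\in C-f$ with $g\notin K_h(T-f)$. We have
\[
D_h(T-g,g)\subseteq D_h(T-f-g,g)\cup D_h(T-f,f).
\]
The three classes have the same price, and the two on the right are not large. So the class of $g$ has size at most $2+2\gamma$. As $g$ is not a minor key, it is not a key. Thus $i$ lies in the classes of two non-keys.

Let $B$ be the set of non-keys in $T\cap N_h$. The $w_h$-weights of their classes sum to at most $(1+\gamma)t_h(B)$. By Lemma~\ref{lem:slack}(b), the union of these classes has weight at least $t_h(B)-\sigma_h(T)$. Hence the elements covered twice have weight at most $\gamma t_h(T)+\sigma_h(T)$. Sum over $h$ and take expectations.
\end{proof}

For $i$ regular at $S$, let $\comp_i=\sum\rho_f\rho_g$, where the sum is over ordered pairs $f,g\in F_i$ that share no class. Let $\nu(f,g)$ be the number of cells at $S$ that contain both $f$ and $g$. Here and below, $f=g$ is allowed.

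\begin{lemma}[Counting]\label{lem:count}
The following inequalities hold.
\begin{enumerate}
\item[(a)] For every $\varphi\ge0$,
\[
\Bigl\langle\sum_h\sum_{f\in\Pi_h(S,i)\text{ free}}\rho_f\,\varphi(S,f)\Bigr\rangle
\le(1+\gamma)\,\eta\,\E\sum_{f\text{ free}}\rho_f\tau_f\,\varphi(S,f).
\]
\item[(b)] $\langle\sum_h\ell_{h,i}^2\rangle\le(1+\gamma)Y$.
\item[(c)] $\avg{\comp_i}\le2\,\Ov/\eta$.
\item[(d)] $\eta\,\E\sum_{f,g\text{ free}}\rho_fu_g\,(\nu(f,g)-1)^+\le\Ov$.
\item[(e)] $\eta\,\E\sum\rho_fu_g\,\nu(f,g)\le2\,\Ov$, where the sum is over free $f,g$ that share at least two classes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), exchange the sums and use $u(\Pi)\le(1+\gamma)t_\Pi$ for each cell containing $f$.

For (b), the sets owned in $h$ by different elements of $T$ are disjoint subsets of $\cl_h(T)$. So \eqref{eq:flow} gives $Y\ge\eta\,\E\sum_\Pi t_\Pi\,\rho(\text{free elements of }\Pi)^2$. Now use $u(\Pi)\le(1+\gamma)t_\Pi$.

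For (c), take a pair $f,g$ counted by $\comp_i$. The set $T=S+f+g$ is admissible. Let $f$ and $g$ share cells with $i$ in the matroids $h$ and $h'$, respectively, so that $h\ne h'$. At $S+g$, the element $i$ is clean. Hence it is blocked only in $h'$, where $g$ owns it, and its $h$-class is not large. Keys and classes grow, so $f$ still shares an $h$-cell with $i$ at $S+g$. That is, $f$ owns $i$ in $h$ at $T$. Thus $(T,i,h)$ determines $f$, and then $g$. Each pair $(T,i)$ that arises has $n_i(T)\ge2$, and it arises at most $n_i(T)\le2(n_i(T)-1)$ times. Since $\mu(T)=\eta^2\rho_f\rho_g\,\mu(S)$, this proves (c).

For (d) and (e), apply \eqref{eq:flow} with $T=S+f$. The number $\nu(f,g)$ counts the matroids in which $f$ owns $g$ at $T$. For fixed $T$ and $g$, these numbers sum over $f\in T$ to at most $n_g(T)$. This gives (d). In (e) we also have $n_g(T)\ge2$, so $n_g(T)\le2(n_g(T)-1)$.
\end{proof}

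\subsection{The analysis for large \texorpdfstring{$k$}{k}}\label{sec:large}

Let $k$ exceed a sufficiently large absolute constant, and set
\[
\lambda=k^{-2/3},\qquad\beta=\lambda k,\qquad\gamma=k^{-1/2},\qquad\eps=150\,k^{-1/6},\qquad\tfrac12\le\eta\le1-\eps.
\]
Then \eqref{eq:budget} and \eqref{eq:base} read $\EA\le(1+\lambda)k$ and $\rho_i\tau_i\le ku_i$. We assume
\begin{equation}\label{eq:assume}
V\le(1+\lambda)(1+2/k),
\end{equation}
since otherwise $V\ge\EA/(k-1)$, which suffices for both theorems. By Lemma~\ref{lem:acc}, with $\Qb=\eta kQ$,
\[
V-(1-\lambda)=\lambda\Qb-(1-\lambda)Q+(1-\lambda)(\Ov+\lambda Y+\Sl).
\]
The left side is $O(\lambda)$, and $Q\le\lambda\Qb/2$. Hence
\begin{equation}\label{eq:apriori}
\Qb,Y=O(1),\qquad Q=O(1/k),\qquad\Ov,\ \Sl,\ |R-1|=O(\lambda),
\end{equation}
and consequently
\begin{equation}\label{eq:V}
V=1-\lambda-Q+\Ov+\Sl+\lambda(Y+\Qb)+O(\lambda^2).
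\end{equation}
Call a class \emph{huge} if its size exceeds $2/\eps$. Define
\[
\Dev=\Bigl\langle\sum_{h\in H(i)}(\ell_{h,i}-1)^2\Bigr\rangle,\qquad
\Qx=\eta k\,\E\sum_{i\text{ free, exposed}}u_i,\qquad
\Sl^*=\E\sum_{D\text{ huge}}(w(D)-t_D).
\]
Note that $\avg{k}=\Qb-\Qx$, and that $\Sl^*\le\Sl$ by Lemma~\ref{lem:slack}(a).

\begin{lemma}[Reward]\label{lem:reward}
Under \eqref{eq:assume},
\begin{equation}\label{eq:main}
V\ge1+\lambda-Q+\Ov+\lambda\,\Dev+\frac{\eps\lambda}8\Qx+\Bigl(1-\frac\eps4\Bigr)(\Sl-\Sl^*)-O(\eps/k).
\end{equation}
Moreover,
\begin{equation}\label{eq:small}
\Ov,\ \Sl-\Sl^*=O(1/k),\qquad\Dev=O(\eps^2),\qquad\Qx=O(\eps),\qquad\Phi\ge1-O(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa_1$ be the expectation of $\sum_ht_h(\text{$h$-keys whose class is huge})$. Let $\kappa_2$ be the same quantity for the other keys. Then $\kappa\le\kappa_1+3\kappa_2$.

\emph{Keys with huge classes.} By \eqref{eq:flow},
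\[
\kappa_1=\eta\,\E\sum_{D\text{ huge}}t_D\,\rho(\text{free elements of }D).
\]
We bound this in two ways. The elements of a huge class are exposed and satisfy $\rho_f\tau_f\le ku_f$, so $\kappa_1\le\Qx$. A huge class also satisfies $\lambda t_D\,\rho(D)\le w(D)\le(w(D)-t_D)/(1-\eps/2)$. Since $\eta\le1-\eps$, this gives $\kappa_1\le(1-\eps/2)\,\Sl^*/\lambda$. Adding the two bounds with coefficients $1-\eps/4$ and $1+\eps/4$ yields
\begin{equation}\label{eq:k1}
2\kappa_1\le(1-\eps/4)\bigl(\Qx+\Sl^*/\lambda\bigr).
\end{equation}

\emph{The other keys.} Let $A_h$ be the union of the classes of the other $h$-keys of $T$. Lemma~\ref{lem:slack}(b) gives $\kappa_2\le\E\sum_hu(A_h)+\lambda Y+\Sl$. Elements that are not clean at $T$ contribute at most $2\,\Ov+2\,\Sl/\gamma$ to this expectation.

Suppose that $i$ is clean at $T$ and lies in the class $D$ of one of these keys $f$. At $T-f$, the element $i$ is free, and $D$ is its only large class. Also $\rho(D)\le s(D)/\lambda\le2/(\eps\lambda)$. So \eqref{eq:flow} and \eqref{eq:apriori} give
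\[
\kappa_2\le\frac{2}{\eps\lambda k}\Qx+\frac{2\,\Sl}\gamma+O(\lambda).
\]

\emph{Combining the bounds.} Our parameters satisfy $12/(\eps\lambda k)\le\eps/8$ and $18/\gamma\le\eps/(8\lambda)$. Lemma~\ref{lem:own} therefore gives
\begin{equation}\label{eq:Phi}
2\Phi\ge2-2\kappa_1-\frac\eps8\bigl(\Qx+\Sl/\lambda\bigr)-O(\gamma).
\end{equation}
Expanding the squares and using Lemma~\ref{lem:count}(b), we get $\Dev\le(1+\gamma)Y-2\Phi+\Qb-\Qx$. With \eqref{eq:k1} and \eqref{eq:Phi}, this implies
\[
\lambda(Y+\Qb)\ge2\lambda+\lambda\,\Dev+\frac{\eps\lambda}8\Qx-\Bigl(1-\frac\eps4\Bigr)\Sl^*-\frac\eps8\Sl-O(\lambda\gamma).
\]
Substitute this into \eqref{eq:V}. Since $\lambda^2\le\lambda\gamma=O(\eps/k)$, we obtain \eqref{eq:main}.

By \eqref{eq:assume} and $Q=O(1/k)$, each of the four nonnegative terms following $-Q$ in \eqref{eq:main} is $O(1/k)$. This gives all of \eqref{eq:small} except the bound on $\Phi$. That bound follows from \eqref{eq:Phi}, $\kappa_1\le\Qx$ and $\Sl=O(\lambda)$.
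\end{proof}

The next inequality shows that an almost intersecting family has many multiple intersections.

\begin{lemma}[Second moment]\label{lem:moment}
Let $a$ be a nonnegative weight function of total weight at most $k$. Consider a family of sets $\Pi$ with $a(\Pi)\le2$, such that each element lies in at most $k$ of them. Let $\nu^*(f,g)$ count the sets that contain $f$ and $g$, and put $Z=\sum_{f,g}a_fa_g\,\nu^*(f,g)$. Then
\[
\sum_{f,g}a_fa_g\,(\nu^*(f,g)-1)^+\ge\frac{2Z}k-k-4.
\]
\end{lemma}

\begin{proof}
We may assume $Z>0$. Put $d_f=\sum_{\Pi\ni f}a(\Pi)$, so that $Z=\sum_fa_fd_f=\sum_\Pi a(\Pi)^2$. Summing over ordered pairs and using Cauchy--Schwarz,
\[
\sum_{\Pi\ne\Pi'}a(\Pi\cap\Pi')\,a(\Pi)\,a(\Pi')=\sum_fa_fd_f^2-\sum_\Pi a(\Pi)^3\ge\frac{Z^2}k-2Z.
\]
Apply $y^2\ge2yz-z^2$ with $y=a(\Pi\cap\Pi')$ and $z=k\,a(\Pi)a(\Pi')/Z$. This gives
\[
\sum_{f,g}a_fa_g\,\nu^*(f,g)(\nu^*(f,g)-1)=\sum_{\Pi\ne\Pi'}a(\Pi\cap\Pi')^2\ge2Z-4k-k^2.
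\]
The claim follows because $\nu^*\le k$.
\end{proof}

\begin{lemma}[Overlap]\label{lem:overlap}
Under \eqref{eq:assume}, we have $\Qb\le1+O(\eps)$ and $\Ov\ge(1-O(\eps))/k$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{eq:small},
\begin{equation}\label{eq:L1}
\Bigl\langle\sum_h|\ell_{h,i}-1|\Bigr\rangle\le\sqrt{\Dev\cdot\avg k}=O(\eps).
\end{equation}
Lemma~\ref{lem:count}(a) with $\varphi=1$ gives $\langle\sum_h\ell_{h,i}\rangle\le(1+\gamma)R$. Hence $\avg k\le1+O(\eps)$, and so $\Qb=\avg k+\Qx\le1+O(\eps)$.

For $i$ regular at $S$, define $a$ by restricting $\brho$ to the regular elements of $F_i$. If its total weight exceeds $k$, scale it down to total weight $k$. Let $m_i$ be the resulting total weight. By Lemma~\ref{lem:count}(a), the restriction lowers $\avg{\rho(F_i)}$ by at most $(1+\gamma)\Qx$. By \eqref{eq:L1}, the scaling lowers it by $O(\eps)$. Thus $\avg{m_i}\ge1-O(\eps)$.

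Call a cell \emph{light} if its free elements have $\rho$-weight at most $2$. Let $\bad_i=\sum a_fa_g$, where the sum is over ordered pairs that share no light cell. We claim that $\avg{\bad_i}=O(\eps k)$. There are three kinds of such pairs.
\begin{enumerate}
\item \emph{The pair shares no class.} By Lemma~\ref{lem:count}(c), these pairs contribute $O(1/k)$.

\item \emph{The pair shares a cell that is not light.} We have $\ell\le2(\ell-1)^2$ for $\ell\ge2$. So for fixed $f$, the possible $g$ have total weight at most $2\sum_h(\ell_{h,f}-1)^2$. By Lemma~\ref{lem:count}(a) and $\rho_f\tau_f\le ku_f$, these pairs contribute $O(k\,\Dev)=O(\eps^2k)$.

\item \emph{The pair shares a class but lies in different cells of it.} The class is not large, because $f$ is regular. Apply Lemma~\ref{lem:count}(a), use $\rho_f\tau_f\le ku_f$, and sum over $f$ for each fixed $g$. The contribution is at most $(1+\gamma)k$ times
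\[
\eta\,\E\sum_{g\text{ free}}\rho_g\sum_{h:\,D_h(S,g)\text{ not large}}\bigl(u(D_h(S,g))-u(\Pi_h(S,g))\bigr)\le(1+\gamma)R-\Phi=O(\eps).
\]
\end{enumerate}
This proves the claim.

Now apply Lemma~\ref{lem:moment} to $a$ and the light cells. Here $\nu^*\le\nu$ and $Z\ge m_i^2-\bad_i\ge2km_i-k^2-\bad_i$. Therefore
\[
\Bigl\langle\sum_{f,g}a_fa_g\,(\nu(f,g)-1)^+\Bigr\rangle
\ge4\avg{m_i}-3\avg k-\frac2k\avg{\bad_i}-4\avg1\ge1-O(\eps).
\]
Use Lemma~\ref{lem:count}(a) with $\varphi(S,g)=\sum_{f\text{ free}}\rho_f(\nu(f,g)-1)^+$, then $\rho_g\tau_g\le ku_g$, and then Lemma~\ref{lem:count}(d). This shows that the left side is at most $(1+\gamma)k\,\Ov$.
\end{proof}

\begin{theorem}[Adversarial order, large $k$]\label{thm:large}
With $\eta=1-\eps$, Algorithm~\ref{alg:adv} earns at least $\EA/(k+O(k^{-1/6}))$.
\end{theorem}

\begin{proof}
We may assume \eqref{eq:assume}. Lemma~\ref{lem:overlap} gives $Q\le(1+O(\eps))/k$, and hence $\Ov-Q\ge-O(\eps/k)$. By \eqref{eq:main}, $V\ge1+\lambda-O(\eps/k)$. Since $\EA\le(1+\lambda)k$, the theorem follows.
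\end{proof}

\subsection{The analysis for every \texorpdfstring{$k\ge2$}{k at least 2}}\label{sec:small}

\begin{theorem}[Adversarial order, fixed $k$]\label{thm:small}
For every $k\ge2$ there is $c_k>0$ such that, for suitable parameters, Algorithm~\ref{alg:adv} earns at least $(1+c_k)\EA/(k+1)$.
\end{theorem}

\begin{proof}
Put $\delta=1/(125k^2)$ and $\theta=1-\delta/4$, and take
\[
\eta=1,\qquad\gamma=\sqrt\lambda,\qquad\beta=1+\theta(k+1)\lambda.
\]
In this proof $k$ is fixed, and $o(1)$ tends to zero with $\lambda$, uniformly over instances. By \eqref{eq:budget}, $\EA\le(k+1)(1+\theta\lambda)$. Write $G=Y+(\Ov+\Sl)/\lambda$. Lemma~\ref{lem:acc} gives
\begin{equation}\label{eq:gain}
\frac{V-(1+\theta\lambda)}\lambda=\theta kQ-(1+\theta)(1-Q)+(1-\lambda)G.
\end{equation}
It suffices to show that the right side is at least $\delta/4-o(1)$. It is at least $1$ if $G\ge6$, so assume $G\le6$. Then Lemma~\ref{lem:own} gives
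\begin{equation}\label{eq:cover}
1-Q\le\Phi+\kappa+o(1).
\end{equation}

\emph{Step 1: $2\kappa\le\Sl/\lambda+o(1)$.}
Let $\lambda'=\lambda(1+1/\beta)=(2-o(1))\lambda$. By \eqref{eq:base}, the reduced weights $w_{h,i}-\lambda'\rho_it_{h,i}$ are nonnegative. For a class $D$ of size $s$, let $z=s-\lambda'\rho(D)$, so that $t_Dz$ is its reduced weight. Put $\zeta=z$ if $s\le2+2\gamma$, and $\zeta=1$ otherwise. Then $\kappa$ is at most $\lambda'Y$ plus the expected sum of $t_D\zeta$ over the classes of all keys.

Let $B$ be the set of $h$-keys with $z<1-\gamma^{3/2}$. Lemma~\ref{lem:slack}(b) gives
\[
\gamma^{3/2}\,t_h(B)\le\sigma_h(T)+\lambda'\sum_{i\in\cl_h(T)}\rho_it_{h,i}.
\]
These keys have $\zeta\le1$, so they contribute at most $(\Sl+\lambda'Y)/\gamma^{3/2}=o(1)$.

Every large class with $z\ge1-\gamma^{3/2}$ satisfies
\[
\lambda'\rho(D)\,\zeta=(s-z)\zeta\le(1+2\sqrt\gamma)(s-1).
\]
Indeed, if $z<1$, then $\zeta\le1$ and $1-z\le\sqrt\gamma\,(s-1)$. If $z\ge1$ and $s>2+2\gamma$, the inequality is immediate. If $z\ge1$ and $s\le2+2\gamma$, then
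\[
(s-z)z=(s-1)+(z-1)(s-1-z)\le(1+2\gamma)(s-1).
\]
By \eqref{eq:flow} and Lemma~\ref{lem:slack}(a), the remaining keys contribute at most $(1+2\sqrt\gamma)\,\Sl/\lambda'$. This completes Step~1.

\emph{Step 2: $kQ+Y+\Ov/\lambda\ge(2+\delta)\Phi+\delta Q-o(1)$.}
For $i$ regular at $S$, let $F_{h,i}=F_i\cap\Pi_h(S,i)$ and $m_h=\rho(F_{h,i})\le\ell_{h,i}$. Fix two distinct matroids $h_1,h_2\in H(i)$. Let $\dbl_i=\sum\rho_f\rho_{f'}$, where the sum is over ordered pairs in $F_{h_1,i}$ that share at least two classes. For a cell $\Pi\ni f'$, \eqref{eq:base} gives $u(\Pi)\rho_{f'}\le(1+\gamma)\beta u_{f'}/\lambda$. So Lemma~\ref{lem:count}(e) gives $\avg{\dbl_i}\le3\,\Ov/\lambda$ for small $\lambda$. Also $\avg{\comp_i}=o(1)$ by Lemma~\ref{lem:count}(c). We claim that always
\[
E_i:=\sum_{h\in H(i)}(m_h-1)^2+\frac{\dbl_i}3+\comp_i\ge\frac1{48k}.
\]
This is clear unless $m_{h_1},m_{h_2}\ge\frac12$ and $\comp_i\le\frac18$. In that case, some $g\in F_{h_2,i}$ shares a class with elements of $F_{h_1,i}$ of total $\rho$-weight at least $\frac14$. None of the shared classes is an $h_1$-class, because $g\notin D_{h_1}(S,i)$. Split these elements into at most $k$ groups according to the shared class. Two elements of one group share that class and their $h_1$-class. Hence $\dbl_i\ge1/(16k)$, which proves the claim.

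It follows that $\rho(F_i)+1\le2k+1+\sum_h(m_h-1)^2\le E_i/\delta$. We also have $Q\ge\avg1\ge Q-2\,\Sl/\gamma=Q-o(1)$. With Lemma~\ref{lem:count}(b), we conclude that
\begin{align*}
kQ+Y+\frac\Ov\lambda
&\ge\Bigl\langle k+\sum_hm_h^2+\frac{\dbl_i}3+\comp_i\Bigr\rangle-o(1)\\
&=2\Phi+\avg{E_i}-o(1)\ge(2+\delta)\Phi+\delta Q-o(1).
\end{align*}

By the two steps and \eqref{eq:cover}, the right side of \eqref{eq:gain} is at least
\[
\theta\bigl((2+\delta)\Phi+\delta Q\bigr)+2\kappa-(1+\theta)(\Phi+\kappa)-o(1)
\ge\frac\delta4(\Phi+\kappa+Q)-o(1)\ge\frac\delta4-o(1).
\]
Choosing $\lambda$ sufficiently small in terms of $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Choose $k_0$ so that, for $k\ge k_0$, Theorem~\ref{thm:large} applies and its error term is at most $\frac12$. For the finitely many smaller $k$, use Theorem~\ref{thm:small}. Then take $c$ small enough and $C$ large enough.
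\end{proof}

\section{Prophet Secretary}

We use the parameters of Section~\ref{sec:large} with $\eta=\frac12$. Draw $S\sim\mu$. Given $S$, draw $S'$ among the sets disjoint from $S$ for which $S\cup S'$ is admissible, with probability proportional to $\prod_{i\in S'}\rho_i/2$. The algorithm will output $S\cup S'$.

\subsection{Sampling in Random Order}

We represent the order by independent uniform arrival times in $[0,1]$. For an admissible set $I$, let $Z_I(r)=\sum_A\prod_{i\in A}r\rho_i$, where $A$ ranges over the sets disjoint from $I$ with $I\cup A$ admissible. Then
\[
Z_I(0)=1,\qquad Z_I'(r)=\sum_{i\text{ free at }I}\rho_iZ_{I+i}(r),\qquad Z_{I+i}(r)\le Z_I(r).
\]
Let $r(s)$ be the time from $s$ to the end of the half of $[0,1]$ that contains $s$. If $I$ is the set accepted before time $s$, put
\[
b_i(s)=\rho_i\,\frac{Z_{I+i}(r(s))}{Z_I(r(s))}\le x_i
\]
when $i$ is free at $I$, and $b_i(s)=0$ otherwise.

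\begin{algorithm}[H]
\caption{Two-phase prophet secretary algorithm}\label{alg:ran}
\begin{algorithmic}[1]
\State $I\gets\varnothing$
\For{each active element $i$, arriving at time $s$}
\State Add $i$ to $I$ with probability $b_i(s)\exp\bigl(-\int_0^sb_i\bigr)/x_i$
\EndFor
\State \Return $I$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sample}
The sets that Algorithm~\ref{alg:ran} accepts in the two halves have the joint law of $(S,S')$.
\end{lemma}

\begin{proof}
Fix a possible list of accepted elements $i$ and acceptance times $s_i$. It determines all the functions $b_i$. Different elements have independent activations, arrival times and coins. So the density of the list is a product over the elements. An accepted element contributes $b_i(s_i)\exp(-\int_0^{s_i}b_i)$, and any other element contributes $\exp(-\int_0^1b_i)$. Since $b_i$ vanishes once $i$ is accepted, the density is
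\[
\prod_{i\text{ accepted}}b_i(s_i)\cdot\exp\Bigl(-\int_0^1\sum_ib_i(s)\,ds\Bigr).
\]
Between acceptances within one half, $\sum_ib_i(s)=-\frac{d}{ds}\log Z_I(r(s))$. So the product telescopes. If $A$ and $A'$ are the sets accepted in the two halves, it equals
\[
\frac{\prod_{i\in A}\rho_i}{Z_\varnothing(1/2)}\cdot\frac{\prod_{i\in A'}\rho_i}{Z_A(1/2)}.
\]
Integrating over the acceptance times contributes a factor $\frac12$ for each accepted element.
\end{proof}

\subsection{Random-Order Analysis}

The quantities of Section~\ref{sec:large} continue to refer to $S$.

\begin{lemma}[Second phase]\label{lem:second}
Under \eqref{eq:assume}, $\E\,v(S')\ge Q-(\Sl-\Sl^*)-O(\eps/k)$.
\end{lemma}

\begin{proof}
Let $R'=\E\,\tau(S')$, and let $Q'$ be the expected $u$-weight of the elements that are free at $S\cup S'$. Given $S$, the analogue of \eqref{eq:flow} holds for $S'$. As in Lemma~\ref{lem:acc},
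\[
\E\,v(S')=(1-\lambda)R'+\tfrac12\beta Q'\ge(1-\lambda)(R'+Q').
\]
Let $A_h$ be the set of elements that are regular at $S$ and lie in $\cl_h(S\cup S')$. Let $J$ consist of $S\cup S'$ and one element from each huge $h$-class at $S$. Then $\cl_h(J)$ contains $\cl_h(S)$, the huge $h$-classes and $A_h$, and these sets are pairwise disjoint. By \eqref{eq:closure},
\[
t_h(S')\ge u(A_h)-\sigma_h(S)+\sum_{\text{huge $h$-classes }D}(w(D)-t_D).
\]
An element that is regular at $S$ either lies in some $A_h$ or is free at $S\cup S'$. Summing over $h$ and taking expectations gives
\[
R'+Q'\ge Q-2\Qx/k-(\Sl-\Sl^*).
\]
All terms on the right are $O(1/k)$, and $\Qx=O(\eps)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ran}]
For bounded $k$, the claim follows from Theorem~\ref{thm:adv} by enlarging $C$. For large $k$, we may assume \eqref{eq:assume}. Add Lemma~\ref{lem:second} to \eqref{eq:main}, and use $\Sl-\Sl^*=O(1/k)$ and Lemma~\ref{lem:overlap}. By Lemma~\ref{lem:sample}, Algorithm~\ref{alg:ran} earns
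\[
V+\E\,v(S')\ge1+\lambda+\Ov-O(\eps/k)\ge(1+\lambda)\Bigl(1+\frac1k-O(\eps/k)\Bigr).
\]
Since $\EA\le(1+\lambda)k$, this is at least $\EA/(k-1+O(\eps))$.
\end{proof}

\section{Conclusion}

When $k-1$ is a prime power, the optimal ratios for $k$-matchoids relative to $\Pc$ are $\frac1{k+o(1)}$ in adversarial order and $\frac1{k-1+o(1)}$ in random order. The ratio $\frac1{k+1}$, which is optimal for one matroid, is not optimal for any $k\ge2$.

We have not determined the order of the $o(1)$ terms. For matchoids they lie between $1/k$ and $O(k^{-1/6})$. We also leave open whether our ratios can be attained in polynomial time, and whether $\frac{1-e^{-k}}k$ can be beaten for general matchoids when $k\ge 2$ is small. Against the prophet itself, the optimal ratio is still only known to lie between $\Omega(\frac1k)$ and $O(\frac{\log k}k)$.

\section{AI disclosure}

This paper, including its proofs, was produced by an AI system. It has not been refereed or formally verified.

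\appendix

\section{Reductions from Lee and Singla}\label{app:red}

Both reductions below are from \cite{LS}; see also \cite[Appendix~A]{MNV}.

\paragraph{General distributions.}
Let $\bx\in\Pc$ maximize $\sum_iG_i(x_i)$, and ignore the elements with $x_i=0$. Declare $i$ active when its value lies in its top $x_i$ quantile, breaking ties at random, and put $v_i=G_i(x_i)/x_i$. Our algorithms look only at which elements are active. Their expected reward is therefore the same as on the weighted Bernoulli instance $(\bv,\bx)$, and so is the benchmark.

\paragraph{Contention resolution.}
Fix $\bx$ and the arrival model. The vectors of acceptance probabilities of online policies that accept only active elements form a polytope. If no point of this polytope dominates $\alpha\bx$, then separation gives $\bv\ge0$ for which every policy earns less than $\alpha\,\bv\cdot\bx$. Hence the weighted Bernoulli guarantees behind Theorems~\ref{thm:adv} and~\ref{thm:ran} imply Corollary~\ref{cor:crs}.

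\section{Tightness}\label{app:tight}

The following examples combine the classical integrality gap instances \cite{Fur} with the usual hard instance for the single-item prophet inequality.

\begin{proposition}
Let $k-1$ be a prime power. For intersections of $k$ partition matroids, no competitive ratio or selectability relative to $\Pc$ exceeds $\frac1k$ in adversarial order or $\frac1{k-1}$ in random order. For $k$-matchoids, both denominators can be increased by $\frac1k$.
\end{proposition}

\begin{proof}
Take a projective plane of order $q=k-1$ and a point $o$ in it. The elements are the $q^2$ lines that avoid $o$. Each of the $k$ lines through $o$ defines a partition matroid, which allows at most one element through each point of that line. Any two elements meet, so feasible sets have size at most one. The vector with $x_i=1/q$ lies in $\Pc$ and has total mass $m=k-1$. With unit values, every algorithm earns at most $1$, while $\EA=m$.

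For adversarial order, multiply $\bx$ by $1-\xi$. Add a copy of one line that arrives last, is active with probability $\xi$, and has value $1/\xi$. An algorithm that accepts an earlier element with probability $p$ earns at most $p+(1-p)=1$. As $\xi\to0$, the benchmark tends to $m+1$.

For matchoids, use all $k^2-k+1$ lines, with a rank-one matroid at each point and $x_i=1/k$. The same argument applies with $m=k-1+\frac1k$. Finally, an $\alpha$-selectable scheme earns at least $\alpha\,\EA$, so all these bounds apply to selectability as well.
\end{proof}

\end{document}
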